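\documentclass[twocolumn,floatfix,prl]{revtex4-1}
\usepackage{amsmath}

\begin{document}
\title{Optimal Layouts for Mass Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The reactor measurement of the mass hierarchy is optimized over all ways of
dividing a given exposure among baselines, with $|\Delta m^2_{ee}|$ fitted to
the data. The calculation is to leading order in
$\Delta m^2_{21}/\Delta m^2_{ee}$ and to all orders in $\theta_{13}$. The best
use of $L/E$ puts 40\% of the exposure near the source and 60\% at 20.6 km/MeV,
where the hierarchies are first 180 degrees out of phase. For any spectrum and
resolution there is a ceiling on the sensitivity of all layouts, and an explicit
condition under which two detectors reach it. For a reactor spectrum and 3\%
resolution the far detector belongs near 65 km, and the ceiling is about 1.9
times the sensitivity of the best single baseline.
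\end{abstract}
\keywords{neutrino oscillations, mass hierarchy, optimal design}
\maketitle

JUNO has now measured $\sin^2\theta_{12}=0.3036\pm0.0064$ and
$\Delta m^2_{21}=(7.388\pm0.078)\times10^{-5}$ eV$^2$. Together with accelerator
data it favors the normal hierarchy by a little over two standard
deviations~\cite{JUNO}. The hierarchy remains open, and a determination from
reactors alone would not involve the CP phase. This note asks how much
sensitivity a given reactor exposure can provide, and where the detectors must
be placed to get it.

Let $x=\Delta m^2_{21}L/4E$, $c=\cos2\theta_{12}$ and
$r=2|\Delta m^2_{ee}|/\Delta m^2_{21}\approx67$, where
$\Delta m^2_{ee}=\cos^2\theta_{12}\Delta m^2_{31}+\sin^2\theta_{12}\Delta m^2_{32}$
\cite{NPZ}. The vacuum $\overline{\nu}_e$ survival probability is
exactly~\cite{MNPZ,Forero}
\begin{gather}
P=|a+se^{i\psi}|^2,\qquad \psi=rx\pm\Phi(x),\label{P}\\
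s=\sin^2\theta_{13},\quad a=\cos^2\theta_{13}\,|\cos x+ic\sin x|,\nonumber\\
\Phi(x)=\arg(\cos x+ic\sin x)-cx.\nonumber
\end{gather}
The upper sign is for the normal hierarchy, and the argument is continuous with
$\Phi(0)=0$. The slope
\begin{equation}
\Phi'(x)=\frac{c}{\cos^2x+c^2\sin^2x}-c\label{slope}
\end{equation}
is nonnegative, increases on $[0,\pi/2]$ and is symmetric about $\pi/2$. Thus
$0\le\Phi\le x$ on $[0,\pi/2]$, and $\Phi\approx\gamma x^3$ for small $x$, with
$\gamma=c(1-c^2)/3$. Throughout, $0.295\le\sin^2\theta_{12}\le0.32$ and
$s\le0.023$, so that $0.36\le c\le0.41$ and $a\ge0.35$.

The usual method reads the sign in equation~\ref{P} from the ripples in the
spectrum of one detector~\cite{PP}. LoSecco~\cite{LoSecco} optimized it at fixed
$|\Delta m^2_{32}|$ and found $L/E=8.2$ km/MeV, or about 30 km, while noting
that the error on the splitting could be a difficulty. A shift of the splitting
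does absorb much of the effect~\cite{Qian}, and fits that allow one prefer about
50 km~\cite{Ge,Li}. A second detector resists the shift. Minakata {\it et al.}\
proposed, for a monochromatic source, to fix the splitting at short distance and
read the phase some twenty oscillations later~\cite{MNPZ}. Ciuffoli
{\it et al.}\ studied two reactor detectors~\cite{Ciuffoli}. The closest earlier
work is that of Wang {\it et al.}~\cite{Wang}, who fixed a far detector at
52.5 km and found numerically that the sensitivity per unit mass is largest with
one sixth of the mass at 13 km. The gain comes from the different splittings
that the two detectors prefer in the wrong hierarchy~\cite{BS,Wang,CG}.

These studies examine particular families of layouts and do not bound what other
layouts could do. Here the number of detectors, their distances and their masses
are all free. The approach, which bounds every design by a few least favorable
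values of the fitted parameter, comes from the theory of discriminating
experiments~\cite{AF}. What is new is its solution for the hierarchy.

The first step is to isolate the part of $\Delta\chi^2$ that depends on the
hierarchy. Take the normal hierarchy to be true, and fit the inverted one with
$|\Delta m^2_{ee}|$ raised by $\kappa\Delta m^2_{21}$. The true and fitted
phases then differ by
\[
\delta=2(\Phi-\kappa x).
\]
If the inverted hierarchy is true, lower the splitting instead, which only
reverses the sign of $\delta$. The fit runs over $|\kappa|\le K$ for any fixed
$K\ge1$, and the other oscillation parameters are held fixed. For expected
spectra $n$ (true) and $n'$ (fitted), the Poisson statistic is
\begin{equation}
\Delta\chi^2(\kappa)=2\sum_{\rm det}\int\Big[n\ln\frac{n}{n'}-n+n'\Big]dE.
\label{chi}
\end{equation}
By the log sum inequality it cannot increase when events are smeared, binned,
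mixed with background, or pooled from several reactors. For upper bounds each
reactor and detector pair may therefore be treated as a separate experiment.

Let the unoscillated spectrum $n_0(E)$ and the Gaussian resolution $\sigma(E)>0$
be continuous on a finite energy window. Leading order will mean the limit
$r\to\infty$ at fixed $r\sigma(E)$, so that the ripples are dense and their
damping is retained. Across the resolution function the phase $rx$ becomes
linear in energy and everything else becomes constant. The smeared spectra are
then
\begin{gather*}
n=n_0[B+A\cos\psi],\qquad n'=n_0[B+A\cos(\psi-\delta)],\\
B=a^2+s^2,\quad A=2asd,\quad d=e^{-(rx\sigma/E)^2/2},
\end{gather*}
up to terms that vanish in the limit. Since $(a-s)^2\le P\le1$, both spectra lie
between fixed positive multiples of the smeared $n_0$, and the limit can be
taken under the integral in equation~\ref{chi}. The integrand is periodic in
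$rx$, so the Riemann--Lebesgue lemma replaces it by its average over $\psi$. Its
$\kappa$ derivative is bounded independently of $r$, so the convergence is
uniform for $|\kappa|\le K$ and commutes with the fit.

The average can be done exactly. With $\rho=(B-\sqrt{B^2-A^2})/A<1$, the factor
$B+A\cos\psi$ is proportional to $|1+\rho e^{i\psi}|^2$, and
\[
\ln|1+\rho e^{i\psi}|^2=2\sum_{k\ge1}\frac{(-1)^{k+1}\rho^k}{k}\cos k\psi .
\]
Because $n$ contains no harmonic above the first, only $k=1$ survives. The terms
$-n+n'$ average to zero. Each unoscillated event therefore contributes
\begin{gather}
2A\rho(1-\cos\delta)=8\sin^4\theta_{13}\,v^2\sin^2(\Phi-\kappa x),
\label{event}\\
v^2=\frac{B-\sqrt{B^2-A^2}}{2s^2}.\nonumber
\end{gather}
For perfect resolution $\sqrt{B^2-A^2}=a^2-s^2$ and $v=1$. The loss of events at
the solar minimum is then exactly compensated by the greater contrast of the
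ripples. In general $B-\sqrt{B^2-A^2}$ is convex in $A^2$ and at least $A^2/2B$,
which gives $d^2a^2/(a^2+s^2)\le v^2\le d^2$. So $v^2$ equals $d^2$ to better
than 0.5\%.

A pair with baseline $L$ and exposure $X$ (power times mass times time) has
$n_0=Xf(E)/L^2$, where $f$ is flux times cross section. Since $x\propto L/E$,
the sum ${\cal N}$ of $x^2$ over all unoscillated events is proportional to the
total exposure and does not depend on the baselines. Let $\langle\cdot\rangle$
be the energy average with weight $f(E)/E^2$. If a fraction $p_j$ of the
exposure is at $L_j$, the fitted $\Delta\chi^2$ is
\begin{gather}
\Delta\chi^2=8\sin^4\theta_{13}\,{\cal N}S,\qquad
S=\min_\kappa\sum_jp_jF_{L_j}(\kappa),\label{S}\\
F_L(\kappa)=\Big\langle v^2\,\frac{\sin^2(\Phi-\kappa x)}{x^2}\Big\rangle .
\nonumber
\end{gather}
This is an equality when each detector sees one baseline, and an upper bound
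otherwise. The problem is to maximize $S$.

As $L\to0$, $F_L(\kappa)\to\kappa^2$ uniformly for $|\kappa|\le K$. A detector
in this limit will be called near. It has no sensitivity of its own, but it
penalizes any shift of the splitting. Since the limit is taken after
$r\to\infty$, a near detector must still see several ripples.

Now pair a near detector with a far one at $L$. Let $\kappa_L$ be the smallest
positive solution of
\begin{equation}
F_L(\kappa_L)=\kappa_L^2 .\label{root}
\end{equation}
It exists and is at most 1, because $F_L(0)>0$ and $|\sin(\Phi-x)|\le x$ gives
$F_L(1)\le1$. With $u=\Phi-\kappa_Lx$ define
\[
\mu=\Big\langle\frac{v^2\sin2u}{2\kappa_Lx}\Big\rangle,\qquad
\Lambda=\Big\langle\frac{v^2\sin2\bar u}{\pi-2\bar u}\Big\rangle
\le\langle v^2\rangle ,
\]
where $\bar u$ is the distance from $u$ to the nearest multiple of $\pi$.

The fit is not convex, so a stationary point need not be its minimum. An
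elementary bound controls all $\kappa$ at once. For $0\le z_0\le\pi/2$ and every
real $z$,
\[
\sin^2z\le\sin^2z_0+\frac{\sin2z_0}{2z_0}(z^2-z_0^2).
\]
The right side minus the left is even in $z$ and vanishes at $z_0$. Its
derivative is $2z(\frac{\sin2z_0}{2z_0}-\frac{\sin2z}{2z})$, which is negative
on $(0,z_0)$ and positive on $(z_0,\pi/2)$. Beyond $\pi/2$ the right side does
not decrease and the left side is at most 1. This proves the bound. For
$0\le u\le\pi/2$ put $z_0=\pi/2-u$ and $z=z_0+h$ to get
\[
\sin^2(u-h)\ge\sin^2u-h\sin2u-\frac{\sin2\bar u}{\pi-2\bar u}\,h^2 .
\]
Reflection and periodicity extend this to every $u$. Setting
$h=(\kappa-\kappa_L)x$, multiplying by $v^2/x^2$ and averaging gives
\[
\mu\kappa^2+F_L(\kappa)\ge(1+\mu)\kappa_L^2+(\mu-\Lambda)(\kappa-\kappa_L)^2 ,
\]
with equality at $\kappa=\kappa_L$. Hence {\em if $\mu\ge\Lambda$, near and far
exposures in the ratio $\mu:1$ give exactly}
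\begin{equation}
S=\kappa_L^2 .\label{pair}
\end{equation}

Consider first a narrow energy band, so that the far detector has a single value
of $x$. For $\Phi\le\pi/2$, equation~\ref{root} becomes Kepler's equation with
eccentricity $v$:
\begin{equation}
u+v\sin u=\Phi(x),\quad\kappa_L=\frac{v\sin u}{x},\quad\mu=v\cos u .
\label{Kepler}
\end{equation}
The condition $\mu\ge\Lambda$ reads $2\kappa_Lx\le\pi-2u$. This is just
$\Phi\le\pi/2$, so it holds.

Let $x_\pi$ be the point where $\Phi=\pi/2$. There the two hierarchies, at equal
$|\Delta m^2_{ee}|$, are first 180 degrees out of phase. For $v=1$ the solution
of equation~\ref{Kepler} at $x_\pi$ is $u=\pi/2-D$, where $D=0.739085$ is the
root of $\cos D=D$. It gives
\begin{equation}
S=\kappa_0^2,\qquad\kappa_0=\frac{D}{x_\pi},\qquad\mu=\sin D=0.6736 .
\label{best}
\end{equation}
{\em No layout, with any spectrum or resolution, has $S>\kappa_0^2$.}

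To prove this, put $y=\kappa_0x$, $m=\Phi'(x_\pi)/\kappa_0$,
$t=(1+1/\sin D)/m$ and
\[
H(y,\Phi)=\tfrac{1+t}{2}\sin^2(\Phi-y)+\tfrac{1-t}{2}\sin^2(\Phi+y).
\]
It will be shown that $0<t<1$ and that
\begin{equation}
H(y,\Phi(x))\le y^2\quad\mbox{for all }x>0.\label{cert}
\end{equation}
Since $v\le1$, it follows that
$\frac{1+t}{2}F_L(\kappa_0)+\frac{1-t}{2}F_L(-\kappa_0)\le\kappa_0^2$ for every
$L$. In any layout one of the two shifts $\pm\kappa_0$ then makes the sum in
equation~\ref{S} at most $\kappa_0^2$, which is the claim.

A few constants are needed. One has $\partial\Phi/\partial c\le1/(2c)-x<0$ for
$x\ge1.43$. At $c=0.36$, $\Phi(1.43)=0.681$ and $\Phi(1.84)=1.562$. At $c=0.41$,
$\Phi(1.98)=1.5725$. So $\Phi(1.43)<0.69$ and $1.84<x_\pi<1.98$ over the whole
range of $c$. At $x_\pi$ the argument of $\cos x+ic\sin x$ is $\pi/2+z$, where
$z=cx_\pi$. Equation~\ref{slope} then gives $\Phi'(x_\pi)=(1/c-c)\cos^2z$, so
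\[
m=\frac{1-c^2}{c^2D}\,z\cos^2z,\qquad0.662<z<0.812 .
\]
Both factors are decreasing on their ranges. Therefore
\[
2.57<m<3.75,\quad0.66<t<0.97,\quad0.373<\kappa_0<0.402 .
\]

For $y\ge1$, equation~\ref{cert} holds because $H\le1$.

For $x\le1.43$, convexity of $\Phi$ gives $\Phi\le0.483x\le2ty$, and here
$y<\pi/4$. Convexity of the tangent then gives $\tan\Phi\le t\tan2y$. So
\[
H-\sin^2y=\sin\Phi\,(\sin\Phi\cos2y-t\cos\Phi\sin2y)\le0,
\]
and equation~\ref{cert} follows.

In the remaining range $\eta=y-D$ lies in $[-0.206,0.261]$ and
$\pi-x_\pi<x<\pi$. By equation~\ref{slope}, $\Phi'\ge\Phi'(x_\pi)$ to the left
of $x_\pi$ in this range, and $\Phi'\le\Phi'(x_\pi)$ to the right. Thus
$0\le\Phi\le\ell$, where $\ell=\pi/2+m\eta$ is the tangent at $x_\pi$.

At fixed $y$, $H=\frac12[1-R\cos(2\Phi-\omega)]$, where
$Re^{i\omega}=\cos2y+it\sin2y$ and $0<\omega<\pi$. As $\Phi$ goes from 0 to
$(\pi+\omega)/2$, $H$ first falls and then rises. The value $\ell$ lies in that
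interval, because $m\eta\le\omega/2$. Indeed $m\eta<0.18<ty\le\omega/2$ for
$y\le\pi/4$, and $m\eta\le y\le\omega/2$ for $\pi/4\le y\le1$. Hence $H$ is at
most the larger of $H(y,0)=\sin^2y$ and $H(y,\ell)$. It remains to bound the
second.

Let $u_0=\pi/2-D$. The two squared sines in $H(y,\ell)$ are $\sin^2(u_0+h)$ with
$h=(m-1)\eta$ and $h=-(m+1)\eta$. Use
\[
\sin^2(u_0+h)=D^2+D\sin D\,\sin2h+\cos2u_0\sin^2h
\]
and $\cos2u_0<0$. This gives $H(y,\ell)\le D^2+QD\sin D$, with
\[
Q=\tfrac{1+t}{2}\sin[2(m-1)\eta]-\tfrac{1-t}{2}\sin[2(m+1)\eta].
\]
By the choice of $t$, the expansion of $Q$ begins
$2\eta/\sin D-\frac43J\eta^3$, where
\[
J=tm(m^2+3)-3m^2-1\in[-0.8,\,3.05].
\]
For $w\ge0$, $\sin w$ lies between $w-w^3/6$ and $w-w^3/6+w^5/120$. So the ratio
$(Q-2\eta/\sin D)/\eta^2$ is at most
\begin{align*}
&\tfrac43(0.8)(0.261)+\tfrac4{15}(2.75)^5(0.261)^3<1.1,\\
&\tfrac43(3.05)(0.206)+\tfrac4{15}(0.17)(4.75)^5(0.206)^3<1.9,
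\end{align*}
for $\eta>0$ and $\eta<0$ respectively. As $D\sin D<1/2$, this gives
$H(y,\ell)\le D^2+2D\eta+\eta^2=y^2$. The proof of equation~\ref{cert} is
complete.

With the JUNO parameters, $x_\pi=1.926$ and $\kappa_0^2=0.147$. The optimal
$L/E$ is 20.6 km/MeV, and the near detector takes $\mu/(1+\mu)=40\%$ of the
exposure. The 180 degree criterion of Ref.~\cite{LoSecco} is thus exactly
optimal, provided that the phase is referred to $\Delta m^2_{ee}$ and a near
detector enforces that reference. At $x=\pi/4$, the point chosen in
Ref.~\cite{LoSecco}, equation~\ref{Kepler} gives $\kappa_L=0.042$. That is about
1\% of the optimal $S$.

A weaker ceiling holds with no expansion in $1/r$. By equation~\ref{P},
$|\sqrt P-\sqrt{P'}|\le2s|\sin(\delta/2)|$, and
$\zeta=\sqrt{P/P'}\le(a+s)/(a-s)<1.15$. The function
$g(\zeta)=2\zeta^2\ln\zeta-\zeta^2+1$ has $g(1)=g'(1)=0$, $g''(1)=4$ and
$g'''=4/\zeta$. Taylor's theorem gives $g\le2.1(\zeta-1)^2$. Before smearing,
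each unoscillated event contributes
$2P'g(\zeta)\le16.8s^2\sin^2(\delta/2)$ to equation~\ref{chi}. With
equation~\ref{cert},
\begin{equation}
\Delta\chi^2\le16.8\,\sin^4\theta_{13}\,\kappa_0^2\,{\cal N}.\label{exact}
\end{equation}
This covers very short baselines, spectral lines and any detector response. None
of these can improve on equation~\ref{best} by more than a factor of 2.1.

A reactor spectrum is broad and the resolution is finite, so the ceiling that
matters in practice is lower. Fix $f(E)$ and $\sigma(E)$, and let
$\kappa_*=\sup_L\kappa_L$. The quantity $\sqrt{F_L(\kappa)}$ is the root mean
square of $v\sin(\Phi-\kappa x)/x$, whose $\kappa$ derivative is at most 1 in
magnitude. The triangle inequality then gives
\[
\sqrt{F_L(\kappa_*)}\le\sqrt{F_L(\kappa_L)}+(\kappa_*-\kappa_L)=\kappa_*
\]
for every $L$. Inserting $\kappa=\kappa_*$ in equation~\ref{S} shows that
{\em every layout with this spectrum and resolution obeys}
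\begin{equation}
S\le\kappa_*^2 .\label{ceiling}
\end{equation}
{\em If $\mu\ge\Lambda$ at a baseline that maximizes $\kappa_L$, then by
equation~\ref{pair} a far detector there and a near detector reach the ceiling.}
No third site can then help. The search over all layouts reduces to one equation
scanned in $L$, and $\mu\ge\langle v^2\rangle$ is a sufficient check.

Table~\ref{tab} applies this to the $^{235}$U spectrum~\cite{VE},
\[
f\propto e^{-0.16E-0.091E^2}E_e\sqrt{E_e^2-m_e^2},
\]
with energies in MeV and $E_e=E-1.293$. The resolution is
$\sigma=0.03\sqrt{E-0.78}$ and $v$ is set equal to $d$. The parameters are
$c=0.38$, $r=66.7$ and $x=0.095L/E$ with $L$ in km, close to those of the
earlier simulations. The averages were evaluated by hand with the midpoint rule,
on twelve 0.5 MeV bins from 2 to 8 MeV. The resulting numbers are estimates and
play no part in the proofs.

\begin{table}[t]
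\caption{\label{tab} Sensitivity per unit exposure for 3\% resolution. The first
row is $S$ for one detector at $L$. The second is $S$ with a near detector
included at the same total exposure. It is reached when $\mu\ge\Lambda$, which
the last two rows confirm from 50 km on.}
\begin{ruledtabular}
\begin{tabular}{lcccccccc}
$L$ (km)&30&40&50&55&60&65&70&80\\ \hline
$10^3\min F_L$&2.3&4.8&5.7&5.7&5.4&4.9&4.2&2.8\\
$10^3\kappa_L^2$&2.9&6.5&9.1&10.0&10.5&10.7&10.5&9.5\\
$\mu$&.34&.29&.27&.25&.23&.21&.18&.14\\
$\langle v^2\rangle$&.51&.34&.22&.18&.15&.12&.10&.06\\
\end{tabular}
\end{ruledtabular}
\end{table}

The same sums reproduce published fits. The best single baseline is near 50 km,
as in Ref.~\cite{Li}. At 52.5 km the fitted shift is $\kappa\approx0.25$, or
$1.9\times10^{-5}$ eV$^2$, against $1.8\times10^{-5}$ eV$^2$ in
Ref.~\cite{Forero}. Adding half as much mass again at 30 km multiplies the
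sensitivity by 1.6, against $26.8/16.3=1.64$ in Ref.~\cite{Wang}.

The maximum of $\kappa_L$ is near 65 km, and there $\mu>\langle v^2\rangle$ with
a wide margin. The optimal layout has 17\% of the mass near the reactor and the
rest at about 65 km. Its sensitivity is about 1.9 times that of the best single
baseline and more than four times that of a detector at 30 km. The far site
moves outward because, with the splitting pinned, the size of the phase
difference counts as well as its variation across the spectrum.

Poorer resolution pulls the far site back in. For a narrow band put
$\beta=(r\sigma/E)^2$ and $\xi=\beta x^2/2$. At large $\beta$ the bound
$\kappa_L\le v/x$ confines the optimum to small $x$, where
equation~\ref{Kepler} gives
\[
\kappa_L\approx\frac{\gamma x^2v}{1+v}\approx\frac{2\gamma}{\beta}\,
\frac{\xi}{1+e^{\xi}} .
\]
The maximum is $\kappa_*\approx0.557\gamma/\beta$, at $\xi=1.278$, with 22\% of
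the exposure near. The optimal baseline then falls as $1/\sigma$, but the
required exposure grows as $\sigma^4$.

A real near detector is at a finite distance. Near $\kappa=0.1$, with
$\epsilon=\kappa-0.1$, the sums give
\begin{align*}
F_{13}&\approx0.00008+0.863(0.0833+\epsilon)^2,\\
F_{52.5}&\approx0.00948-0.0500\,\epsilon+0.159\,\epsilon^2,\\
F_{65}&\approx0.01080-0.0432\,\epsilon+0.065\,\epsilon^2 .
\end{align*}
The layout of Ref.~\cite{Wang}, with one sixth of the mass at 13 km, has
$S\approx0.0086$, or 81\% of the ceiling. Moving only its far detector to 65 km
raises this to $0.0098$, or 92\%. Bringing the near detector in to 10 km, where
about four ripples remain in the spectrum, gives 95\%. The maximum is broad, and
any far baseline from 60 to 70 km is within 2\% of it.

The angles $\theta_{12}$ and $\theta_{13}$ and the splitting $\Delta m^2_{21}$
have been held fixed. Fitting them can only lower $\Delta\chi^2$, so the
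ceilings are unaffected. The loss was found to be small in Ref.~\cite{Wang}.
Smooth errors in flux or efficiency cost nothing at leading order, since
multiplying $n'$ by $1+b(E)$ adds $2B[b-\ln(1+b)]\ge0$ to
equation~\ref{event}. A known smooth background proportional to the mass adds to
$B$ a term that grows as $L^2$. It lowers $v$ at long baselines and leaves the
proofs of equations~\ref{pair} and \ref{ceiling} unchanged. It is not included
in the table, and matter effects and external measurements of the splitting are
omitted throughout.

Other systematic errors may keep an experiment below the ceiling. Bin to bin
flux errors favor a larger near distance~\cite{Wang}, and a spread of core
distances damps the ripples~\cite{Li}. In the wrong hierarchy the near and far
detectors prefer splittings that differ by about 1\%, so their relative energy
scale must be known to well below that.

\end{document}
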